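\documentclass[12pt]{amsproc}
\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\arraystretch}{1.2}
\newcommand{\Ad}{\mathbb A}
\newcommand{\Od}{\mathbb O}
\newcommand{\A}{\mathbf A}
\newcommand{\Z}{\mathbf Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\PP}{\mathfrak P}
\newcommand{\hh}{\mathfrak h}
\newcommand{\nn}{\mathfrak n}
\newcommand{\uu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\inv}{^{-1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
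\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}

\title[Cusp forms over finite local rings]{Cusp forms on curves over\\finite local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Consider a smooth projective curve over a finite local principal ideal ring of length $\ell$, such as $\Z/p^\ell\Z$.
  Its cusp forms for $\GL_n$, with given level and central character, are known to form a finite dimensional space when $\ell=1$ (Harder) and when $n=\ell=2$ (Braverman, Kazhdan and Polishchuk).
  We decide the remaining cases: for $n\geq 2$, all these spaces are finite dimensional if and only if $n(\ell-1)\leq 3$.
  In length two, finiteness is obtained from a vanishing criterion which can be stated in terms of extensions of modules over a polynomial ring.
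  When $n(\ell-1)\geq 4$ and the genus is positive, even the unramified cusp forms span an infinite dimensional space.
  For $n=2$ and $\ell\geq 3$ we construct an irreducible cuspidal representation which is not admissible, so a cusp form need not be Hecke-finite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
An automorphic form for $\GL_n$ on a curve over a finite field is a function on the set of vector bundles of rank $n$ with a level structure.
This set is infinite, even up to twisting by line bundles.
However, Harder \cite{Harder} proved that cusp forms vanish on all sufficiently unstable bundles.
The cusp forms of a given level and central character therefore form a finite dimensional space.

In the analytic Langlands program the finite field is replaced by a local field (see Etingof, Frenkel and Kazhdan \cite{EFK}, and the survey of Braverman and Kazhdan \cite{BK}).
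Suppose that the local field is non-Archimedean, with ring of integers $\oo$ and uniformizer $\pi$, and that the curve has good reduction.
One may then approach its bundles through the bundles on its reductions modulo $\pi^\ell$.
This calls for a theory of automorphic forms on curves over the finite rings $\oo/\pi^\ell$.

Such a theory was begun by Braverman, Kazhdan and Polishchuk \cite{BKP}.
They defined cuspidal functions on nilpotent extensions of curves and showed that the Hecke algebra preserves them.
For $\GL_2$ and extensions of length two, they proved that the space of cuspidal functions is finite dimensional, bounded its dimension, and constructed Hecke eigenfunctions from Higgs bundles.
Their work leaves open the following question, and we know of no other case with $n,\ell\geq 2$ in which it has been decided.

\begin{question*}
  Does Harder's finiteness theorem hold for $\GL_n$ on a curve over $\oo/\pi^\ell$?
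\end{question*}

The classical proof breaks down because a destabilizing subbundle modulo $\pi$ need not lift to a subbundle modulo $\pi^\ell$.
There is a parallel difficulty for matrices, where an invariant subspace modulo $\pi$ need not lift to an invariant direct summand.
For matrices over a ring of length two, Prasad, Singla and Spallone \cite{PSS} showed that the similarity classes above a matrix $A$ correspond to the orbits of its centralizer on the self-extensions of the module $M^A$ defined by $A$.
Jambor and Plesken \cite{JP} obtained a dual description in terms of endomorphisms, and the two are related by a duality between $\Ext$ and $\Hom$ \cite[Remark~1.1]{PSS}.

\subsection{Outline of the article}
Throughout, $n\geq 2$.
We show that the answer to the question is affirmative precisely when
\begin{equation*}
  n(\ell-1)\leq 3
\end{equation*}
(Theorem~\ref{theorem:main}; see Table~\ref{table:answer}).
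The criterion is the same for every curve and every $\oo$, in every characteristic.
When it is violated, finiteness fails already for unramified forms, provided that the genus is positive.
The central character may be taken to be trivial, so that the failure occurs for $\PGL_n$, except possibly when $n$ and the residue characteristic both equal $2$.

\begin{table}[h]
  \caption{Dimensions of spaces of cusp forms}
  \label{table:answer}
  \begin{tabular}{cccc}
    \hline
    & $n=2$ & $n=3$ & $n\geq 4$\\
    \hline
    $\ell=1$ & finite \cite{Harder} & finite \cite{Harder} & finite \cite{Harder}\\
    $\ell=2$ & finite \cite{BKP} & finite & can be infinite\\
    $\ell\geq 3$ & can be infinite & can be infinite & can be infinite\\
    \hline
  \end{tabular}
\end{table}

Definitions are collected in Section~\ref{sec:defs}.
In Section~\ref{sec:extensions} we take $\ell=2$, where extensions like those of \cite{PSS} appear twice.
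The lifts of a bundle are parametrized by its self-extensions, so a cusp form has Fourier coefficients indexed by matrices $A$ over the function field.
The lifting of an $A$-invariant subspace is in turn obstructed by an extension of modules over a polynomial ring.
We prove that a Fourier coefficient vanishes unless each of these spaces of obstructions contains a nonzero element with bounded poles (Theorem~\ref{theorem:obstruction}).
For $n\leq 3$ this bounds the support of a cusp form (Theorem~\ref{theorem:finite}).

For $n(\ell-1)\geq 4$, Section~\ref{sec:matrices} produces a matrix over $\oo/\pi^\ell$ which has no invariant summand.
In Section~\ref{sec:poincare} it is used to construct cusp forms of a fixed level supported on arbitrarily unstable bundles.
Finally, in Section~\ref{sec:hecke}, we show that for $n=2$ all these forms lie in a single irreducible representation (Theorem~\ref{theorem:hecke}).

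\begin{remark}
  Several of our tools come from elsewhere.
  The Fourier expansion in terms of Higgs fields in length two is used in \cite{BKP}.
  The matrices of Section~\ref{sec:matrices} arise from minimal elements, and Lemma~\ref{lemma:rigid} adapts the usual intertwining computation for such elements (see Carayol \cite{Carayol}, and Bushnell and Kutzko \cite[Chapter~1]{BuK}).
  The use of Poincar\'e series to produce cusp forms is classical, and Lemma~\ref{lemma:mackey} is a form of Mackey's irreducibility criterion.
  We include proofs of the versions that we need.
\end{remark}

\subsection{A matrix of size four}
\label{sec:example}
The change of behaviour between $n=3$ and $n=4$ in length two can be seen in one of the normal forms of \cite{PSS}.
Suppose that the residue characteristic is odd, and let $\epsilon\in\oo^\times$ be a non-square.
The matrix
\begin{equation}
  \label{eq:example}
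  \A=\begin{pmatrix}0&0&0&\epsilon\pi\\1&0&0&0\\0&1&0&0\\0&0&\pi&0\end{pmatrix}\in M_4(\oo/\pi^2)
\end{equation}
lies above the nilpotent class of type $(3,1)$.
In the language of \cite[Sections~6 and~8.4]{PSS}, its extension matrix is $\left(\begin{smallmatrix}0&\epsilon\\1&0\end{smallmatrix}\right)$.
It has no invariant summand, and this property will be responsible for cuspidality.
On the other hand, $\A$ describes the action of an element of a quartic field on a lattice which is not stable under the ring of integers of that field.
Such a lattice moves in a one-parameter family.
When the parameter is a rational function of large degree on the curve, the result is a very unstable bundle.

\section{Bundles and cusp forms}
\label{sec:defs}
Let $\oo$ be a complete discrete valuation ring with uniformizer $\pi$ and finite residue field $k$.
Let $C$ be a smooth projective curve over $\oo$ with geometrically connected fibres, and let $C_\ell$ be its reduction modulo $\pi^\ell$.
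Every finite local principal ideal ring is of the form $\oo/\pi^\ell$, and smooth projective curves over it lift to $\oo$, so nothing is lost by starting with $C$.

Write $F_\ell$ for the local ring of $C_\ell$ at its generic point.
Let $\Od_\ell$ be the product of the completed local rings of $C_\ell$ at its closed points, and $\Ad_\ell$ the restricted product of their total rings of fractions.
Thus $F_1$ is the function field of $C_1$ and $\Ad_1$ is its usual ring of adeles.
Let $F$, $\Od$ and $\Ad$ denote the inverse limits over $\ell$.
These rings are $\pi$-adically complete and have no $\pi$-torsion, and their reductions modulo $\pi^\ell$ are $F_\ell$, $\Od_\ell$ and $\Ad_\ell$.
In particular, $F$ is a discrete valuation ring with residue field $F_1$, and $\Ad$ is flat over $F$.
Since $\Od_1\to\Ad_1$ is injective,
\begin{equation}
  \label{eq:saturated}
  \Ad\cap\Od[1/\pi]=\Od.
\end{equation}
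A bar will denote reduction modulo $\pi$.

Put $G=\GL_n(\Ad_\ell)$, $G_F=\GL_n(F_\ell)$ and $Z=\Ad_\ell^\times$.
For $z\in\Od\cap\Ad^\times$, let
\begin{equation*}
  K_z=\{\kappa\in\GL_n(\Od_\ell)\mid \kappa-1\in zM_n(\Od_\ell)\}.
\end{equation*}
These are normal subgroups of $\GL_n(\Od_\ell)$, and every open subgroup of $G$ contains one of them.

Let $\nn\subset M_n(F_\ell)$ be a nilpotent $F$-subalgebra.
By flatness, $\Ad\nn=\Ad\otimes_F\nn$.
Filter $\nn$ by ideals whose successive quotients are killed by $\pi$ and by $\nn$.
As $F_1\backslash\Ad_1$ is compact, it follows that
\begin{equation*}
  [\nn]=(1+\nn)\backslash(1+\Ad\nn)
\end{equation*}
is compact.
We give it the invariant probability measure.
For a direct summand $W$ of $F_\ell^n$, let $\uu_W$ be the algebra of matrices which kill $W$ and have image in $W$.

\begin{defn}
  A function $f:G_F\backslash G\to\mathbf C$ which is right invariant under an open subgroup is \emph{cuspidal} if
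  \begin{equation*}
    \int_{[\uu_W]}f(ug)\,du=0
  \end{equation*}
  for every $g\in G$ and every nonzero proper direct summand $W$ of $F_\ell^n$.
  Let $K\subset G$ be a compact open subgroup and $\omega$ a locally constant character of $Z/F_\ell^\times$.
  We write $\cC_\ell(K,\omega)$ for the space of right $K$-invariant cuspidal functions which transform under $Z$ by $\omega$ and are supported on finitely many double cosets $ZG_FgK$.
\end{defn}

Each $g\in G$ defines a vector bundle $\cV_g$ on $C_1$, with generic fibre $F_1^n$ and adelic lattice $\bar g\Od_1^n$.
Recall that a bundle with generic fibre $E$ and adelic lattice $\Lambda$ has
\begin{equation}
  \label{eq:cohomology}
  H^0=E\cap\Lambda,\qquad H^1=(\Ad_1\otimes_{F_1} E)/(E+\Lambda).
\end{equation}
Write $\mu_{\max}$ and $\mu_{\min}$ for the extreme Harder--Narasimhan slopes, and put
\begin{equation*}
  \Delta(g)=\mu_{\max}(\cV_g)-\mu_{\min}(\cV_g).
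\end{equation*}
This number depends only on $ZG_Fg\GL_n(\Od_\ell)$.

\begin{lemma}
  \label{lemma:reduction}
  For each real number $c$, the set $\{g\in G\mid\Delta(g)\leq c\}$ is a finite union of double cosets $ZG_FgK_z$.
\end{lemma}
\begin{proof}
  For $\ell=1$ this is the standard fact that, up to twisting by line bundles, $C_1$ carries only finitely many bundles of rank $n$ with $\mu_{\max}-\mu_{\min}\leq c$.
  The general case follows because $Z$, $G_F$ and $K_z$ map onto their counterparts for $\ell=1$, and $[\pi M_n(F_\ell)]$ is compact.
\end{proof}

Fix a nonzero rational differential on $C_1$, which we take to be regular if the genus is positive, and let $D_0$ be its divisor.
By taking residues and applying a nontrivial character of $k$, we obtain a nontrivial character $\psi$ of $\Ad_1/F_1$.
In positive genus, $\psi$ is trivial on $\Od_1$.

\section{The extensions associated to a cusp form}
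\label{sec:extensions}
In this section $\ell=2$, and $f$ is a cuspidal function on $G_F\backslash G/K_z$.
No assumption is made on its support.
Let $D$ be the divisor of $\bar z$, and put $D'=D+D_0$.

\subsection{Self-extensions of a bundle}
For $g\in G$, consider the function $X\mapsto f((1+\pi X)g)$ on $M_n(\Ad_1)$.
It is invariant under $M_n(F_1)$ and under $z\bar gM_n(\Od_1)\bar g\inv$.
By (\ref{eq:cohomology}), it is a function on the finite group $\Ext^1(\cV_g,\cV_g(-D))$.
By Serre duality, the characters of this group are indexed by $\Hom(\cV_g,\cV_g(D'))\subset M_n(F_1)$.
Therefore
\begin{equation}
  \label{eq:fourier}
  f((1+\pi X)g)=\sum_{A\in M_n(F_1)}f_A(g)\,\psi(\tr AX),
\end{equation}
where $f_A(g)=0$ unless $A\in\Hom(\cV_g,\cV_g(D'))$.
The functions $f_A$ are right $K_z$-invariant, and for $\gamma\in G_F$ they satisfy
\begin{equation}
  \label{eq:transform}
  f_A((1+\pi X)g)=\psi(\tr AX)f_A(g),\qquad f_{\bar\gamma A\bar\gamma\inv}(\gamma g)=f_A(g).
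\end{equation}

\subsection{Obstructions}
Let $M^A$ denote $F_1^n$, regarded as an $F_1[t]$-module with $t$ acting by $A$.
Let $W$ be a submodule, and let $\A\in M_n(F_2)$ be a lift of $A$.
In a basis adapted to a summand of $F_2^n$ lifting $W$, the lower left block of $\A$ is $\pi Y$ for some linear map $Y:W\to M^A/W$.
Changing the summand changes $Y$ by a map of the form $AX-XA$.
The obstruction to lifting $W$ to an $\A$-invariant summand thus lies in $\Ext^1_{F_1[t]}(W,M^A/W)$.
Under the trace pairing this space is dual to
\begin{equation*}
  \Hom_{F_1[t]}(M^A/W,W)\subset M_n(F_1).
\end{equation*}
Let $\cH_g(A,W)$ be the subbundle of $\mathcal End(\cV_g)$ with this generic fibre.
A homomorphism $\cH_g(A,W)\to\cO(D')$ is then an element of the space of obstructions whose poles are bounded by $D'$.

\begin{theorem}
  \label{theorem:obstruction}
  If $f_A(g)\neq0$, then $\Hom(\cH_g(A,W),\cO(D'))\neq0$ for every nonzero proper submodule $W$ of $M^A$.
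\end{theorem}
\begin{proof}
  Suppose that this space vanishes for some $W$.
  By Serre duality, $H^1(C_1,\cH_g(A,W)(-D))=0$.
  By (\ref{eq:transform}) we may assume that $W$ is a coordinate subspace.
  Let $P$ be the corresponding parabolic subgroup of $\GL_n$, and $U=1+\uu$ its unipotent radical.
  The Iwasawa decomposition of $\bar g$ gives $g=(1+\pi X)p\kappa$ with $p\in P(\Ad_2)$ and $\kappa\in\GL_n(\Od_2)$.
  Using (\ref{eq:transform}) again, we may assume that $g=p\kappa$.

  We claim that, for $A'\in M_n(F_1)$ and $u\in U(\Ad_2)$,
  \begin{equation}
    \label{eq:claim}
    f_{A'}(ug)=f_A(g)\quad\text{whenever}\quad\bar u\inv A'\bar u=A.
  \end{equation}
  Write $\bar u=1+x$.
  Since $A$ preserves $W$, we have $xAx=0$, and the condition reads $xA-Ax=A'-A$.
  This linear equation in $x$ has coefficients in $F_1$, so it has a solution in $\uu(F_1)$.
  The difference of the two solutions lies in $\Ad_1\otimes\Hom_{F_1[t]}(M^A/W,W)$.
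  By (\ref{eq:cohomology}) and the vanishing of $H^1$, we may therefore write $x=x_1+x_2$, where $x_1\in\uu(F_1)$ is a solution and $x_2\in z\bar p\,\uu(\Od_1)\bar p\inv$.
  Lifting $x_1$ and $x_2$ gives a factorization
  \begin{equation*}
    u=\gamma(1+\pi X')u_0,
  \end{equation*}
  with $\gamma\in U(F_2)$, $\bar\gamma A\bar\gamma\inv=A'$, $X'\in\uu(\Ad_1)$ and $u_0\in pK_zp\inv=gK_zg\inv$.
  Since $\tr AX'=0$, the claim follows from (\ref{eq:transform}).

  Let $\Omega$ be a compact open fundamental domain for $U(F_2)$ in $U(\Ad_2)$ which contains $1$.
  Let $\Sigma$ be a finite set which contains $A$ and every $A'$ such that $f_{A'}$ is not identically zero on $\Omega g$.
  For $Y\in M_n(\Ad_1)$, the cuspidality of $f$ at $(1+\pi Y)g$ gives, by (\ref{eq:fourier}),
  \begin{equation*}
    \sum_{A'\in\Sigma}\int_\Omega f_{A'}(ug)\,\psi(\tr\bar u\inv A'\bar uY)\,du=0.
  \end{equation*}
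  Multiply by $\psi(-\tr AY)$, and average over all $Y$ in the annihilator of a compact open subgroup $B\subset M_n(\Ad_1)$.
  We find that the integral of $f_{A'}(ug)$ over the set
  \begin{equation*}
    T_B=\{(A',u)\in\Sigma\times\Omega\mid\bar u\inv A'\bar u\in A+B\}
  \end{equation*}
  is zero.
  Each $T_B$ is compact and open, and contains $(A,1)$.
  The integrand is locally constant, and by (\ref{eq:claim}) it equals $f_A(g)$ on $\bigcap_BT_B$.
  By compactness it equals $f_A(g)$ on all of $T_B$ when $B$ is small enough.
  Hence $f_A(g)=0$.
\end{proof}

\subsection{Ranks two and three}
\begin{theorem}
  \label{theorem:finite}
  Let $n\leq3$, and put $d=\max(0,\deg D')$.
  Then $f(g)=0$ whenever $\Delta(g)>2(n-1)d$.
  Consequently, $\cC_2(K,\omega)$ is finite dimensional for all $K$ and $\omega$.
\end{theorem}
\begin{proof}
  If $\Delta(g)>2(n-1)d$, then some term $\cW$ of the Harder--Narasimhan filtration of $\cV=\cV_g$ satisfies
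  \begin{equation*}
    \mu_{\min}(\cW)-\mu_{\max}(\cV/\cW)>2d.
  \end{equation*}
  Let $W$ be its generic fibre, and put $\cE=\mathcal Hom(\cV/\cW,\cW)$.
  Since $n\leq3$, one of $\cW$ and $\cV/\cW$ is a line bundle.
  Hence $\cE$ has rank at most two, and $\mu_{\min}(\cE)>2d$.

  Let $A\in\Hom(\cV,\cV(D'))$.
  There is no nonzero map $\cW\to(\cV/\cW)(D')$, so $A$ preserves $W$.
  The bundle $\cH=\cH_g(A,W)$ is the kernel of
  \begin{equation*}
    \delta:\cE\to\cE(D'),\qquad x\mapsto Ax-xA.
  \end{equation*}
  If $\cH$ is $0$ or $\cE$, then $\Hom(\cH,\cO(D'))=0$.
  Otherwise $\cE$ has rank two and $\delta$ has rank one.
  By the Cayley--Hamilton theorem, $\tr\delta-\delta$ is then a nonzero map from $\cE$ to the line bundle $\cH(D')$.
  So $\deg\cH\geq\mu_{\min}(\cE)-d>d$, and again $\Hom(\cH,\cO(D'))=0$.

  Theorem~\ref{theorem:obstruction} now shows that $f_A(g)=0$ for every $A$, whence $f(g)=0$.
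  The last assertion follows from Lemma~\ref{lemma:reduction}.
\end{proof}

\section{Matrices without invariant summands}
\label{sec:matrices}
For the rest of the article, assume that $n(\ell-1)\geq4$.

\subsection{A chain of lattices}
We define a discrete valuation ring $L=\oo[\theta,\rho]$, free of rank $n$ over $\oo$, as follows.
\begin{enumerate}
\item If $n$ is odd, let $\theta^n=\pi$ and $\rho=\theta^2$.
\item If $n$ is even, let $\theta$ be a unit which generates the unramified quadratic extension of $\oo$, and let $\rho^{n/2}=\pi\theta$.
  When $k$ has odd characteristic, choose $\theta$ so that $\theta^2\in\oo$.
\end{enumerate}
Let $\pp$ be the maximal ideal of $L$, and write $\pi L=\pp^e$ and $\rho L=\pp^m$.
Then $(e,m)=(n,2)$ in the first case, and $(e,m)=(n/2,1)$ in the second.
In both cases $L/\rho L$ has the basis $1,\theta$ over $k$, and our assumption says that
\begin{equation}
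  \label{eq:assumption}
  (\ell-1)e\geq2m.
\end{equation}
Note also that $\theta$ can be recovered from $\rho$:
\begin{equation}
  \label{eq:theta}
  \theta=\pi\rho^{-(n-1)/2}\quad(n\text{ odd}),\qquad\theta=\pi\inv\rho^{n/2}\quad(n\text{ even}).
\end{equation}

Elements of $L[1/\pi]$ will be identified with the operators of multiplication by them.
For $j\in\Z$, put
\begin{equation*}
  \PP^j=\{x\in\End_\oo(L)[1/\pi]\mid x\pp^i\subset\pp^{i+j}\text{ for all }i\in\Z\},
\end{equation*}
and write $\PP=\PP^1$.
A subscript $F$, $\Od$ or $\Ad$ on an $\oo$-module denotes extension of scalars.
Since $k$ is algebraically closed in $F_1$, the ring $L_F$ is again a discrete valuation ring, with maximal ideal $\pp_F$.

As a basis of $L$, take the elements $\theta^i$ if $n$ is odd, and the elements $\rho^i$ and $\theta\rho^i$ if $n$ is even, where $0\leq i<e$.
If $w_1,\dotsc,w_n$ are their $\pp$-adic valuations, then $\PP^j_F$ consists of the matrices $(x_{ab})$ with $e\val_\pi(x_{ab})\geq j+w_b-w_a$.
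For an $F$-submodule $X$ of $\End_F(L_F)[1/\pi]$, write $X^*=\{y\mid\tr(yX)\subset\pi F\}$.
The matrix description gives
\begin{equation}
  \label{eq:dual}
  (\PP_F^j)^*=\PP_F^{1-j}.
\end{equation}
We shall also use the identity
\begin{equation}
  \label{eq:intersection}
  (X\cap Y)^*=X^*+Y^*.
\end{equation}
By the theory of elementary divisors, it holds when $X$ is a lattice and $Y$ is either a lattice or an $F[1/\pi]$-subspace.

\subsection{A lattice outside the chain}
Let
\begin{equation*}
  V=\oo+\rho L.
\end{equation*}
Both $L/V$ and $V/\rho L$ are one dimensional over $k$.
Fix a basis of $V$, and use it from now on to identify $\End_\oo(V)$ with $M_n(\oo)$.

\begin{lemma}
  \label{lemma:sandwich}
  We have $\pi^\ell M_n(\oo)\subset\PP^{m+1}$ and $\PP^m\subset M_n(\oo)$.
\end{lemma}
\begin{proof}
  The second inclusion holds because $\PP^mV\subset\rho L\subset V$.
  For the first, let $x\in M_n(\oo)$.
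  If $m\leq i\leq m+e-1$, then $\pp^i\subset V$, so $x\pp^i\subset L\subset\pp^{i+1-m-e}$.
  These values of $i$ cover all residues modulo $e$, and therefore $x\in\PP^{1-m-e}$.
  Thus $\pi^\ell x\in\PP^{(\ell-1)e+1-m}$, which lies in $\PP^{m+1}$ by (\ref{eq:assumption}).
\end{proof}

\begin{lemma}
  \label{lemma:rigid}
  Let $b,b'\in\rho\inv+\PP_F^{1-m}$.
  \begin{enumerate}
  \item \label{item:irreducible} No nonzero proper subspace of $L_F[1/\pi]$ is invariant under $b$.
  \item \label{item:intertwine} If $\gamma\in\GL_n(F)$ and $\gamma b\gamma\inv=b'$, then $\gamma\in F^\times(1+\PP_F)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $b\in\rho\inv(1+\PP_F)$, and $1+\PP_F$ is a group normalized by $\rho$.
  Put $\rho_b=b\inv$, and define $\theta_b$ from $\rho_b$ by (\ref{eq:theta}).
  Then $\rho_b\in\rho(1+\PP_F)$ and $\theta_b\in\theta(1+\PP_F)$.
  Let $S_b=F[\rho_b,\theta_b]$.

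  The graded ring $\bigoplus_{i\geq0}\pp_F^i/\pp_F^{i+1}$ is a polynomial ring in one variable over the field $L_F/\pp_F$.
  It is generated over $F_1$ by the leading terms of $\rho$ and $\theta$, and $\rho_b$ and $\theta_b$ act on it as multiplication by these leading terms.
  So if $v\in\pp_F^i\setminus\pp_F^{i+1}$ with $i\geq 0$, then $S_bv+\pp_F^{j+1}\supset\pp_F^j$ for all $j\geq i$.
  By Nakayama's lemma,
  \begin{equation}
    \label{eq:generate}
    S_bv=\pp_F^i.
  \end{equation}
  A subspace invariant under $b$ is invariant under $S_b$, so (\ref{item:irreducible}) follows.

  By (\ref{eq:generate}), the $S_b$-stable lattices in $L_F[1/\pi]$ are exactly the $\pp_F^i$ with $i\in\Z$, and the same holds for $b'$.
  An element $\gamma$ as in (\ref{item:intertwine}) conjugates $\rho_b,\theta_b$ to $\rho_{b'},\theta_{b'}$, and so it permutes these lattices.
  Its determinant is a unit, so it fixes each of them.
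  The map which it induces on the graded ring commutes with the generators, and is therefore multiplication by the class of $\gamma(1)$ in $L_F/\pp_F$.
  Since $\gamma(1)\in V_F=F+\rho L_F$, this class is represented by some $c\in F^\times$.
  Then $c\inv\gamma\in1+\PP_F$.
\end{proof}

\begin{remark}
  By (\ref{eq:assumption}), the element $\A=\pi^{\ell-1}\rho\inv$ lies in $\PP^m\subset M_n(\oo)$.
  Its image in $M_n(F_\ell)$ preserves no nonzero proper summand.
  Indeed, if it did, then some element of $\rho\inv+\pi M_n(F)$ would have an invariant subspace, whereas $\pi M_n(F)=M_n(F)^*\subset\PP_F^{1-m}$.
  For $n=4$, $\ell=2$ and $\theta^{-2}=\epsilon$, the basis $1,\A,\A^2,\A^3/\pi$ of $V$ gives the matrix (\ref{eq:example}).
\end{remark}

\section{Cusp forms from matrices}
\label{sec:poincare}
Fix $z\in\Od\cap\Ad^\times$ such that $\psi$ is trivial on $z\Od_1$.
If the genus is positive, take $z=1$.

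\subsection{A character}
Define $\lambda:\PP_\Ad^m\to\Ad_1$ by
\begin{equation*}
  \lambda(x)=\tr(\rho\inv x)\bmod\pi.
\end{equation*}
By (\ref{eq:dual}), $\lambda$ vanishes on $\PP_\Ad^{m+1}$.
Therefore $\chi(1+x)=\psi(\lambda(x))$ is a character of the group $1+\PP_\Ad^m$.
It is trivial on $1+\PP_F^m$ and on $1+z\PP_\Od^m$, and it is invariant under conjugation by $L_F^\times$ and by $1+\PP_F$.

By Lemma~\ref{lemma:sandwich}, $1+\PP_\Ad^m$ is a subgroup of $\GL_n(\Ad)$ which contains the kernel of $\GL_n(\Ad)\to G$, and $\chi$ is trivial on this kernel.
Let $\hh$ be the image of $\PP_F^m$ in $M_n(F_\ell)$.
It is a nilpotent subalgebra, and $\chi$ descends to a locally constant character of $H=1+\Ad\hh$.
We shall use the same symbol for an element of $\GL_n(\Ad)$ and for its image in $G$.
Since $m\leq e$, we have $Z\cap H=1+\pi\Ad_\ell$.

\begin{lemma}
  \label{lemma:central}
  There is a character $\omega$ of $Z$ which is trivial on $F_\ell^\times(Z\cap K_z)$ and agrees with $\chi$ on $Z\cap H$.
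  One may take $\omega=1$, unless $n=2$ and $k$ has characteristic $2$.
\end{lemma}
\begin{proof}
  If $n>2$, then $e>m$, so $\pi\in\PP^{m+1}$.
  If $n=2$ and $k$ has odd characteristic, then $\tr(\rho\inv\pi)=\tr\theta\inv=0$.
  In both cases $\chi$ is trivial on $Z\cap H$.

  In general, characters of subgroups of an abelian group extend.
  So it suffices to show that $\chi(cu)=1$ whenever $c\in F_\ell^\times$, $u\in Z\cap K_z$ and $cu\in 1+\pi\Ad_\ell$.
  Here $\bar c\in F_1\cap\Od_1^\times=k^\times$, and $\bar c=1$ unless $z\in\Od^\times$.
  After moving a constant in $\oo^\times$ from $c$ to $u$, we may assume that $\bar c=\bar u=1$.
  Then $c\in1+\pi F_\ell$ and $u\in1+\pi z\Od_\ell$, so $\chi(c)=\chi(u)=1$.
\end{proof}

Fix such an $\omega$, trivial whenever the lemma permits, and use it to extend $\chi$ to the closed subgroup $ZH$.
The extension is trivial on $\Gamma=F_\ell^\times(1+\hh)$.

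\subsection{Poincar\'e series}
Let $I=\ind_{ZH}^G\chi$ be the compactly induced representation.
It consists of the functions $\Phi$ on $G$ which satisfy $\Phi(hg)=\chi(h)\Phi(g)$ for $h\in ZH$, are right invariant under some open subgroup, and have compact support modulo $ZH$.
For $\Phi\in I$, put
\begin{equation*}
  \mathcal P\Phi(g)=\sum_{\gamma\in\Gamma\backslash G_F}\Phi(\gamma g).
\end{equation*}
Since $[\hh]$ is compact, the support of $\Phi$ is compact modulo $Z\Gamma$.
Moreover, $G_F/F_\ell^\times$ is discrete in $G/Z$, as one sees from the adjoint representation.
Hence only finitely many terms contribute as $g$ ranges over a compact set, and $\mathcal P\Phi$ has compact support modulo $ZG_F$.
The map $\mathcal P$ commutes with right translations.
Put $J=(1+\PP_F)\cap\GL_n(F)$.

\begin{theorem}
  \label{theorem:poincare}
  For every $\Phi\in I$, the function $\mathcal P\Phi$ is cuspidal, and
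  \begin{equation}
    \label{eq:coefficient}
    \int_{[\hh]}\mathcal P\Phi(hg)\chi(h)\inv\,dh=\sum_{\gamma\in(1+\PP_F^m)\backslash J}\Phi(\gamma g).
  \end{equation}
\end{theorem}
\begin{proof}
  Let $\nn\subset M_n(F_\ell)$ be a nilpotent subalgebra, and let $\nu:\nn\to F_1$ be an $F$-linear map which vanishes on $\nn^2$.
  Extend $\nu$ to $\Ad\nn$ by linearity, and put $\chi_\nu(1+x)=\psi(\nu(x))$.
  Grouping the terms of $\mathcal P\Phi$ by double cosets gives
  \begin{equation*}
    \int_{[\nn]}\mathcal P\Phi(ug)\chi_\nu(u)\inv du
    =\sum_{\gamma}\int_{(1+\nn_\gamma)\backslash(1+\Ad\nn)}\Phi(\gamma ug)\chi_\nu(u)\inv du,
  \end{equation*}
  where $\gamma$ runs over $\Gamma\backslash G_F/(1+\nn)$ and $\nn_\gamma=\nn\cap\gamma\inv\hh\gamma$.
  Here we have used the fact that the unipotent elements of $\Gamma$ lie in $1+\hh$.
  Under left translation by $1+x\in1+\Ad\nn_\gamma$, the integrand is multiplied by $\psi(\lambda(\gamma x\gamma\inv)-\nu(x))$.
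  A nonzero $F$-linear map $\nn_\gamma\to F_1$ extends to a surjection $\Ad\nn_\gamma\to\Ad_1$.
  So, integrating first over $[\nn_\gamma]$, we see that the term of $\gamma$ vanishes unless
  \begin{equation}
    \label{eq:relevant}
    \lambda(\gamma x\gamma\inv)=\nu(x)\quad\text{for all }x\in\nn_\gamma.
  \end{equation}

  First take $\nn=\uu_W$, for a nonzero proper summand $W$, and $\nu=0$.
  Lift $\gamma W$ to a summand $W'$ of $V_F$.
  Let $Y$ be the space of endomorphisms of $V_F[1/\pi]$ which kill $W'$ and have image in $W'[1/\pi]$.
  Then $Y^*$ is the algebra of endomorphisms preserving $W'[1/\pi]$.
  The image of $\PP_F^m\cap Y$ in $M_n(F_\ell)$ lies in $\gamma\nn_\gamma\gamma\inv$.
  So (\ref{eq:relevant}), together with (\ref{eq:dual}) and (\ref{eq:intersection}), would give
  \begin{equation*}
    \rho\inv\in(\PP_F^m\cap Y)^*=\PP_F^{1-m}+Y^*.
  \end{equation*}
  This contradicts Lemma~\ref{lemma:rigid}(\ref{item:irreducible}).
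  Every term therefore vanishes, and $\mathcal P\Phi$ is cuspidal.

  Next take $\nn=\hh$ and $\nu=\lambda$, and lift $\gamma$ to $\GL_n(F)$.
  Now (\ref{eq:relevant}) gives
  \begin{equation*}
    \gamma\inv\rho\inv\gamma-\rho\inv\in(\PP_F^m\cap\gamma\inv\PP_F^m\gamma)^*=\PP_F^{1-m}+\gamma\inv\PP_F^{1-m}\gamma.
  \end{equation*}
  In other words, $\gamma b\gamma\inv=b'$ for some $b,b'\in\rho\inv+\PP_F^{1-m}$.
  By Lemma~\ref{lemma:rigid}(\ref{item:intertwine}), $\gamma\in F^\times J$.
  An element $\gamma\in J$ normalizes $\hh$ and fixes $\chi$.
  Its double coset is therefore the single coset $\Gamma\gamma$, and its term is $\Phi(\gamma g)$.
  Two elements of $J$ give the same coset exactly when they agree modulo $1+\PP_F^m$.
  This proves (\ref{eq:coefficient}).
\end{proof}

When $n$ is even we have $m=1$, and the right side of (\ref{eq:coefficient}) is $\Phi(g)$.
We obtain:
\begin{cor}
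  \label{cor:injective}
  If $n$ is even, then $\mathcal P$ is injective.
\end{cor}

\subsection{A family of bundles}
For $s\in F$, the element $\tau=1+s\theta$ is a unit of $L_F$.
Put
\begin{equation*}
  \Lambda_s=V_\Ad\cap\tau\inv L_\Od.
\end{equation*}
Geometrically, $\Lambda_s$ is an elementary transformation of a trivial bundle on $C$ along the special fibre.
Write $\deg\bar s$ for the degree of the divisor of poles of $\bar s\in F_1$.

\begin{lemma}
  \label{lemma:unstable}
  There exists $g_s\in\GL_n(\Ad)$ such that $\Lambda_s=g_sV_\Od$.
  For every $h\in H$ we have $\Delta(hg_s)\geq\deg\bar s$.
\end{lemma}
\begin{proof}
  The map $\phi:L_\Ad\to L_\Ad/V_\Ad\cong\Ad_1$ given by $v\mapsto\tau v$ induces a nonzero linear form on $L_\Ad/\pi L_\Ad$ with coefficients in $F_1$.
  Working at each closed point separately, choose a basis of $L_\Od/\pi L_\Od$ whose first $n-1$ members are killed by this form.
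  Lift it to a basis $v_1,\dotsc,v_n$ of $L_\Od$.
  The adele $\phi(v_n)$ is nonzero at every point and a unit at almost every point, so it is invertible in $\Ad_1$.
  It follows that
  \begin{equation*}
    \tau\inv v_1,\dotsc,\tau\inv v_{n-1},\pi\tau\inv v_n
  \end{equation*}
  is both an $\Ad$-basis of $V_\Ad$ and an $\Od$-basis of $\Lambda_s$.
  Let $g_s$ carry the fixed basis of $V$ to this one.

  Since $L/V$ has length one, $\det g_s\in(\det\tau)\inv\Od^\times\subset F^\times\Od^\times$.
  Also $\det\bar h=1$.
  Hence $\cV_{hg_s}$ has degree zero.
  The quotient $V_F/\rho L_F=F_1$ of its generic fibre defines a quotient line bundle.
  As $H$ acts trivially on $V_\Ad/\rho L_\Ad=\Ad_1$, the adelic lattice of this line bundle is the image of $\Lambda_s$, namely
  \begin{equation*}
    \{a\in\Ad_1\mid a(1+\bar s\theta)\in\Od_1+\Od_1\theta\}=\{a\in\Od_1\mid a\bar s\in\Od_1\}.
  \end{equation*}
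  The line bundle thus has degree $-\deg\bar s$.
  So $\mu_{\min}(\cV_{hg_s})\leq-\deg\bar s$, while $\mu_{\max}(\cV_{hg_s})\geq0$.
\end{proof}

The next lemma shows that a single level serves for all $s$, and that there is no cancellation in (\ref{eq:coefficient}).

\begin{lemma}
  \label{lemma:level}
  Let $a\in Z$, $h\in H$ and $\gamma\in J$.
  If $ah\gamma\in g_sK_zg_s\inv$, then $\omega(a)\chi(h)=1$.
\end{lemma}
\begin{proof}
  Lift $a$ to $\Ad^\times$.
  Since $1+\PP_\Ad^m$ contains the kernel of $\GL_n(\Ad)\to G$, we can lift $h$ to $1+\PP_\Ad^m$ in such a way that $ah\gamma$ is an automorphism of $\Lambda_s$ which is the identity modulo $z\Lambda_s$.
  Put
  \begin{equation*}
    h'=\tau h\tau\inv\in1+\PP_\Ad^m,\qquad\gamma'=\tau\gamma\tau\inv\in1+\PP_F,\qquad\kappa=ah'\gamma'.
  \end{equation*}
  Then $\chi(h')=\chi(h)$.
  Since $\tau\Lambda_s[1/\pi]=L_\Od[1/\pi]$, both $\kappa-1$ and $\kappa\inv-1$ lie in $z\PP_\Od^0[1/\pi]$.
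  They also lie in $\PP_\Ad^0$.
  By (\ref{eq:saturated}),
  \begin{equation}
    \label{eq:integral}
    \PP_\Ad^j\cap z\PP_\Od^0[1/\pi]=z\PP_\Od^j\quad\text{for all }j.
  \end{equation}
  Hence $\kappa$ belongs to the group $\mathbf K=(\PP_\Od^0)^\times\cap(1+z\PP_\Od^0)$.

  As $\kappa\equiv a$ modulo $\PP_\Ad$, we have $\bar a\in\Od_1^\times\cap(1+z\Od_1)$.
  Write $a=a_0a_1$, where $a_0\in\Od^\times\cap(1+z\Od)$ and $a_1\in1+\pi\Ad$.
  By Lemma~\ref{lemma:central}, $\omega(a_0)=1$ and $\omega(a_1)=\chi(a_1)$.
  Replacing $\kappa$ by $a_0\inv\kappa$ and $h'$ by $a_1h'$, we may assume that $a=1$.

  Now $\kappa-1\in z\PP_\Od$ by (\ref{eq:integral}), and $\gamma'\equiv\kappa$ modulo $\PP_\Ad^m$.
  With respect to a $k$-basis of $\PP/\PP^m$, the coordinates of $\gamma'-1$ therefore lie in $F_1\cap z\Od_1$.
  This intersection is $k$ if $z\in\Od^\times$, and is zero otherwise.
  In either case there is an element $\gamma_0\in(1+\PP)\cap\mathbf K$, with constant entries, such that $\gamma'\gamma_0\inv\in1+\PP_F^m$.
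  Using (\ref{eq:integral}) once more,
  \begin{equation*}
    h'\cdot\gamma'\gamma_0\inv=\kappa\gamma_0\inv\in\mathbf K\cap(1+\PP_\Ad^m)\subset 1+z\PP_\Od^m.
  \end{equation*}
  Since $\chi$ is trivial on $1+\PP_F^m$ and on $1+z\PP_\Od^m$, we conclude that $\chi(h')=1$.
\end{proof}

\begin{theorem}
  \label{theorem:infinite}
  The subspace $\mathcal P(I^{K_z})$ of $\cC_\ell(K_z,\omega)$ is infinite dimensional.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lemma:level} with $\gamma=1$, there is a function $\Phi_s\in I^{K_z}$ which is supported on $ZHg_sK_z$ and has $\Phi_s(g_s)=1$.
  By Theorem~\ref{theorem:poincare}, $f_s=\mathcal P\Phi_s$ lies in $\cC_\ell(K_z,\omega)$.

  Let $\gamma\in J$, and suppose that $\gamma g_s\in hg_sK_z$ with $h\in ZH$.
  Applying Lemma~\ref{lemma:level} to $h\inv\gamma$ gives $\Phi_s(\gamma g_s)=\chi(h)=1$.
  So for $\Phi=\Phi_s$ and $g=g_s$, every term on the right side of (\ref{eq:coefficient}) is $0$ or $1$.
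  The term of $\gamma=1$ equals $1$, and hence $f_s\neq0$.

  The support of $f_s$ lies in $ZG_FHg_sK_z$, where $\Delta\geq\deg\bar s$ by Lemma~\ref{lemma:unstable}.
  On the other hand, $\Delta$ is bounded on the support of each $f_s$.
  Since $\deg\bar s$ can be arbitrarily large, infinitely many of the $f_s$ have pairwise disjoint supports.
\end{proof}

Dropping the assumption on $n$ and $\ell$, we can now answer the question of the introduction.

\begin{theorem}
  \label{theorem:main}
  Let $n\geq2$ and $\ell\geq1$.
  The spaces $\cC_\ell(K,\omega)$ are finite dimensional for all $K$ and $\omega$ if and only if $n(\ell-1)\leq3$.

  When $n(\ell-1)\geq4$, there is an infinite dimensional space $\cC_\ell(K,\omega)$ such that $K=\GL_n(\Od_\ell)$ if $C$ has positive genus, and $\omega=1$ unless $n=2$ and $k$ has characteristic $2$.
\end{theorem}
\begin{proof}
  If $n(\ell-1)\leq3$, then either $\ell=1$, which is Harder's theorem \cite{Harder}, or $\ell=2$ and $n\leq3$, which is Theorem~\ref{theorem:finite}.
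  The remaining assertions follow from Theorem~\ref{theorem:infinite}, Lemma~\ref{lemma:central} and the choice of $z$.
\end{proof}

\section{Hecke operators in rank two}
\label{sec:hecke}
A right $K$-invariant function is called \emph{Hecke-finite} if it generates a finite dimensional module over the Hecke algebra of compactly supported $K$-biinvariant functions on $G$.
When $n(\ell-1)\leq3$, every element of $\cC_\ell(K,\omega)$ is Hecke-finite by Theorem~\ref{theorem:main}.
One might hope that this weaker form of finiteness survives in general.
We show that it fails for $n=2$ and $\ell\geq3$.

\begin{lemma}
  \label{lemma:mackey}
  Let $G_1$ be a locally compact totally disconnected group, and let $\chi$ be a locally constant character of a closed subgroup $Q$.
  Let $N\subset Q$ be a normal subgroup of $G_1$, and let $G_2\supset Q$ be the stabilizer of $\chi|_N$ in $G_1$.
  If $\ind_Q^{G_2}\chi$ is irreducible, then so is $\ind_Q^{G_1}\chi$.
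\end{lemma}
\begin{proof}
  Let $M$ be a nonzero subrepresentation of $\ind_Q^{G_1}\chi$.
  An element $u\in N$ acts on it as multiplication by the function $g\mapsto\chi(gug\inv)$.
  These functions are locally constant on $G_2\backslash G_1$, separate its points, and are closed under products.
  On any compact subset they therefore span all the locally constant functions.
  So $M$ is stable under multiplication by locally constant functions on $G_2\backslash G_1$.

  The restrictions to $G_2$ of the functions in $M$ form a nonzero subrepresentation of $\ind_Q^{G_2}\chi$, and hence exhaust it.
  Given $\Phi\in\ind_Q^{G_1}\chi$ and $g\in G_1$, some element of $M$ thus agrees with $\Phi$ on $G_2g$.
  It then agrees with $\Phi$ on $G_2gK$ for a small compact open subgroup $K$.
  Partitioning the compact image of the support of $\Phi$ in $G_2\backslash G_1$ into finitely many small open sets, we obtain $\Phi\in M$.
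\end{proof}

\begin{theorem}
  \label{theorem:hecke}
  Let $n=2$ and $\ell\geq3$.
  Then $\mathcal P(I)$ is an irreducible representation of $G$ consisting of cuspidal functions, and its space of $K_z$-fixed vectors is infinite dimensional.
  No nonzero vector in this space is Hecke-finite.
\end{theorem}
\begin{proof}
  Here $e=m=1$, $\rho=\pi\theta$ and $\PP=\pi\End_\oo(L)$.
  Use the basis $(\pi\theta,1)$ of $V$, and let $\beta\in M_2(k)$ be the matrix of $\theta\inv$ in the basis $(\theta,1)$ of $L/\pi L$.
  As $\beta$ has no eigenvalue in $k$, its entry $\beta_{12}$ is nonzero.
  The group $H$ and its character are given by
  \begin{equation*}
    \chi\mat{1+\pi a}{b}{\pi^2c}{1+\pi d}=\psi\left(\tr\beta\mat{\bar a}{\bar b}{\bar c}{\bar d}\right),\qquad a,b,c,d\in\Ad.
  \end{equation*}

  The normal subgroup $N=1+\pi^2M_2(\Ad_\ell)$ of $G$ lies in $H$, and $\chi(1+\pi^2X)=\psi(\beta_{12}\bar X_{21})$.
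  The stabilizer of $\chi|_N$ is therefore the group $G'$ of elements whose reduction commutes with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
  Each element of $G'$ lies in a coset $ZHu_y$, where
  \begin{equation*}
    u_y=\mat10{\pi y}1,\qquad y\in\Ad.
  \end{equation*}
  In the basis $(\theta,1)$ of $L_\Ad$, the matrix of $u_y$ is $\left(\begin{smallmatrix}1&0\\y&1\end{smallmatrix}\right)$.
  Hence $u_y$ normalizes $H$, and it fixes $\chi$ only if $\left(\begin{smallmatrix}1&0\\\bar y&1\end{smallmatrix}\right)$ commutes with $\beta$.
  Since $\beta_{12}\neq0$, this forces $\bar y=0$, that is, $u_y\in H$.

  Thus $ZH$ is normal in $G'$, and it is the full stabilizer of $\chi$ in $G'$.
  By Lemma~\ref{lemma:mackey}, $\ind_{ZH}^{G'}\chi$ is irreducible.
  A second application of the lemma, with the subgroup $N$, shows that $I$ is irreducible.
  By Corollary~\ref{cor:injective}, $\mathcal P(I)\cong I$.
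  Its elements are cuspidal by Theorem~\ref{theorem:poincare}, and its $K_z$-fixed vectors form an infinite dimensional space by Theorem~\ref{theorem:infinite}.
  This space is a simple module for the Hecke algebra, because $\mathcal P(I)$ is irreducible.
  So each of its nonzero vectors generates all of it.
\end{proof}

Our results do not determine whether the Hecke-finite elements of $\cC_\ell(K,\omega)$ form a finite dimensional space when $n(\ell-1)\geq4$.
Theorem~\ref{theorem:hecke} shows that a proof of this would have to use more than the vanishing of constant terms.

\begin{thebibliography}{9}

\bibitem{BK}
A.~Braverman and D.~Kazhdan, \emph{Automorphic functions on moduli spaces of bundles on curves over local fields: a survey}, Proceedings of the International Congress of Mathematicians 2022; arXiv:2112.08139.

\bibitem{BKP}
A.~Braverman, D.~Kazhdan and A.~Polishchuk, \emph{Automorphic functions for nilpotent extensions of curves over finite fields}, arXiv:2303.16259.

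\bibitem{BuK}
C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Annals of Mathematics Studies, vol.~129, Princeton University Press, 1993.

\bibitem{Carayol}
H.~Carayol, \emph{Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 191--225.

\bibitem{EFK}
P.~Etingof, E.~Frenkel and D.~Kazhdan, \emph{Hecke operators and analytic Langlands correspondence for curves over local fields}, Duke Math. J. \textbf{172} (2023), 2015--2071.

\bibitem{Harder}
G.~Harder, \emph{Chevalley groups over function fields and automorphic forms}, Ann. of Math. (2) \textbf{100} (1974), 249--306.

\bibitem{JP}
S.~Jambor and W.~Plesken, \emph{Normal forms for matrices over uniserial rings of length two}, J. Algebra \textbf{358} (2012), 250--256.

\bibitem{PSS}
A.~Prasad, P.~Singla and S.~Spallone, \emph{Similarity of matrices over local rings of length two}, Indiana Univ. Math. J. \textbf{64} (2015), 471--514.

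\end{thebibliography}

\end{document}
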